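\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bir}{\mathrel{\sim_{\mathrm{bir}}}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\Disc}{Disc}
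\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\End}{End}

\title{Twisted forms of Noether's problem for $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a nondegenerate quadratic form of dimension $n$ over a field of characteristic not $2$. We prove that the quotient by $A_n$ of the variety of orthogonal frames of $q$ is birational to $\Spin(q)$. We deduce that the stable form of Noether's problem for $A_n$ keeps its positive answer under all twists by hermitian forms if and only if $n\le5$. We also show that the discriminants of self-adjoint operators are exactly the spinor norms, and that the discriminant of the generic real symmetric matrix is a sum of $2^{\lceil\log_2n\rceil}$ squares of rational functions and of no fewer.
\end{abstract}

\maketitle

\section{Introduction}

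Noether's problem for the alternating group asks whether $k(x_1,\dots,x_n)^{A_n}$ is rational over the field $k$. Equivalently, in characteristic not $2$, one wants a birational parametrization of the monic polynomials of degree $n$ equipped with a square root of the discriminant. Maeda \cite{Mae89} found one for $n=5$. Scavia \cite{Sca26} proved stable rationality for $n=6$ when $2$ and $-3$ are nonzero squares in $k$, and for $n=7$ when moreover $k$ has characteristic zero. Scavia, Tschinkel and Zhang \cite{STZ26} then proved rationality for all $n$ and all $k$, using the Lax matrix of the Calogero--Moser system.

The corresponding statement for $S_n$ is the theorem on symmetric functions. It has an extension to arbitrary reductive groups: by Chevalley \cite{Che54} and Grothendieck \cite[Exp.~XIV, Th\'eor\`eme~6.1]{SGA3}, the variety $\cT(G)$ of maximal tori of a reductive $k$-group $G$ is $k$-rational, whether or not $G$ is split. In this paper we ask whether the theorem for $A_n$ extends in the same way.

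From now on, all fields have characteristic different from $2$, quadratic and hermitian forms are nondegenerate, and $n\ge2$. Let $G$ be one of the following groups:
\begin{itemize}
\item the unitary group $\U(h)$ of a hermitian form of rank $n$ over a quadratic \'etale algebra (type $\mathsf A_{n-1}$);
\item the special orthogonal group of a quadratic form of dimension $2n+1$ or $2n$ (types $\mathsf B_n$ and $\mathsf D_n$);
\item the unitary group of a hermitian form of rank $n$ over a quaternion algebra with its canonical involution (type $\mathsf C_n$).
\end{itemize}
The nonzero weights of a maximal torus of $G$ on the vector space carrying the form come in $n$ opposite pairs. Let $\widetilde\cT(G)\to\cT(G)$ be the $S_n$-torsor of numberings of these pairs, and put
\[
\cT^+(G)\coloneqq\widetilde\cT(G)/A_n.
\]
When the quadratic algebra is split, $\U(h)=\GL_n$ and $\widetilde\cT(\GL_n)$ is open in $(\PP^{n-1})^n$. By the no-name lemma, the function field of $\cT^+(\GL_n)$ is purely transcendental over $k(x_1,\dots,x_n)^{A_n}$. Thus the stable rationality problem for $\cT^+(\U(h))$ is a twisted form of the stable Noether problem, and \cite{STZ26} settles its split case. We show that the twisted statement fails exactly from $A_6$ onwards.

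\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic not $2$.
\begin{enumerate}
\item If $n\le5$, then $\cT^+(\U(h))$ is stably rational for every hermitian form $h$ of rank $n$ over a quadratic \'etale $k$-algebra.
\item If $n\ge6$, there are a finitely generated purely transcendental extension $F/k$ and a hermitian form $h$ of rank $n$ over a quadratic extension of $F$ such that $\cT^+(\U(h))$ is unirational but not retract rational over $F$. The same holds for $\cT^+(G)$, for suitable $F$-groups $G$ of each of the types $\mathsf B_n$, $\mathsf C_n$ and $\mathsf D_n$.
\end{enumerate}
\end{theorem}

Both parts come from an exact description of the orthogonal version of the problem. Let $(V,q)$ be a quadratic space of dimension $n$ over $k$. Let $\widetilde\cF(q)\subset\PP(V)^n$ be the variety of \emph{frames}, that is, of $n$-tuples of pairwise orthogonal anisotropic lines. The group $S_n$ acts freely on it, and we set
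\[
\cF(q)\coloneqq\widetilde\cF(q)/S_n,\qquad \cF^+(q)\coloneqq\widetilde\cF(q)/A_n.
\]
For $d\in k^\times$, let $\cF^d(q)\to\cF(q)$ be the twist of the double cover $\cF^+(q)\to\cF(q)$ by $k[\sqrt d]$. Let $\Spin^d(q)$ be the variety of elements of norm $d$ in the even Clifford group of $q$. It is a torsor under $\Spin(q)$ and a double cover of $\SO(q)$.

\begin{theorem}\label{thm:spin}
There is a birational map $\cF(q)\dashrightarrow\SO(q)$ over $k$ which, for every $d\in k^\times$, lifts to a birational map $\cF^d(q)\dashrightarrow\Spin^d(q)$. In particular,
\[
\widetilde\cF(q)/A_n\bir\Spin(q).
\]
\end{theorem}

For example, if $q$ is an Albert form of a biquaternion algebra $B$, then $\widetilde\cF(q)/A_6$ is birational to $\SL_1(B)$.

A self-adjoint operator $T$ with distinct eigenvalues determines an unordered frame, so Theorem~\ref{thm:spin} is also a statement about discriminants. Write $\Disc(T)$ for the discriminant of the characteristic polynomial of $T$, and let
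\[
\cS^d(q)\coloneqq\{(T,y): T\in\End(V)\text{ is self-adjoint},\ \Disc(T)=dy^2\ne0\}.
\]
Let $\Sn(q)\subset k^\times$ be the group of spinor norms, generated by the products of two nonzero values of $q$.

\begin{corollary}\label{cor:disc}
We have $\cS^d(q)\bir\Spin^d(q)\times\A^n$. If $k$ is infinite, then $d\in k^\times$ is, up to a square, the discriminant of a self-adjoint operator on $(V,q)$ if and only if $d\in\Sn(q)$.
\end{corollary}

The necessity of the condition $d\in\Sn(q)$ also follows from Knebusch's norm principle. The point of the corollary is its sufficiency.

The discriminant $\Delta_n\in\mathbb Z[a_{ij}]$ of the generic symmetric $n\times n$ matrix is a sum of squares of polynomials, by Kummer \cite{Kum43} for $n=3$ and Borchardt \cite{Bor46} in general. Upper bounds for the number of polynomial squares were given by Lax \cite{Lax98} and Domokos \cite{Dom11}. For squares of rational functions we obtain the exact number, which is also a lower bound for polynomial squares.

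\begin{corollary}\label{cor:squares}
Let $2^{s-1}<n\le2^s$. Then $\Delta_n$ is a sum of $2^s$ squares in $\mathbb Q(a_{ij})$, and it is not a sum of $2^s-1$ squares in $\mathbb R(a_{ij})$.
\end{corollary}

Over number fields, we obtain the following arithmetic consequence.

\begin{corollary}\label{cor:arith}
If $k$ is a number field and $n\ge3$, then $\cS^d(q)$ satisfies the Hasse principle and weak approximation, for every $q$ and every $d$.
\end{corollary}

These results concern twisted forms only. They do not decide the classical Noether problem for any new finite group. They also leave open the case of the inner forms $\GL_1(A)$, where $A$ is a nonsplit central simple algebra.

We now sketch the proofs. Fix an anisotropic vector $v\in V$. A frame decomposes $v$ into orthogonal components $v_1,\dots,v_n$. With $x_i=q(v_i)$, we attach to it the skew-adjoint operator
\[
N(w)=\sum_{i\ne j}\frac{2\langle w,v_j\rangle}{x_i-x_j}\,v_i.
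\]
In the basis $v_1,\dots,v_n$, this is twice the Calogero--Moser matrix $M$ of \cite{STZ26}. We take two ideas from that paper: the diagonal matrix with entries $x_i$ can be recovered from $M$ by solving a Sylvester equation, and $\det(1-2M)$ is the square of a Pfaffian which is alternating in the $x_i$. There they are used to construct generators of the field of symmetric functions. Here we read them on a fixed quadratic space. The first shows that $N$ defines a birational map $\cF(q)\dashrightarrow\so(q)$. The second identifies the discriminant of the frame with the spinor norm of the Cayley transform of $N$. This proves Theorem~\ref{thm:spin}.

A maximal torus of a classical group also decomposes a vector into orthogonal components, so the same formula gives a rational map from $\cT^+(G)$ to a spinor group. To prove Theorem~\ref{thm:main}(2), we pull back an unramified cohomology class along this map. Theorem~\ref{thm:spin} then supplies two rational points at which the class takes different values.

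Nonrational spinor groups have been known since Platonov \cite{Pla79}; see also \cite{CM01}. Our class is modelled on Rost's invariant of $SK_1$ of a biquaternion algebra \cite[\S17]{KMRT98}, on the unramified class of an Albert quadric studied in \cite{KRS98}, and on the description of spinor groups by zero-cycles with coefficients in $K_1$, due to Rost and Chernousov--Merkurjev \cite{CM01}. We need a version for Pfister multiples of Albert forms, and we construct it in full.

\section{Proof of Theorem~\ref{thm:spin}}\label{sec:spin}

For a quadratic form $q$, we write $\langle\ ,\ \rangle$ for the symmetric bilinear form with $\langle w,w\rangle=q(w)$, and $\so(q)$ for the space of skew-adjoint operators.

\subsection{The skew operator of an orthogonal family}

Let $x_1,\dots,x_n$ be variables. Define $n\times n$ matrices $C(x)$ and $S(x)$ with zero diagonal by
\[
C(x)_{ij}=\frac{2x_j}{x_i-x_j},\qquad S(x)_{ij}=\frac{x_i+x_j}{x_i-x_j}\qquad(i\ne j).
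\]
The matrix $S=S(x)$ is alternating. Let $\mathbf e=(1,\dots,1)^t$, and put
\[
\delta(x)\coloneqq
\begin{cases}
\Pf(S)&\text{if $n$ is even,}\\[2pt]
\Pf\begin{pmatrix}S&\mathbf e\\-\mathbf e^t&0\end{pmatrix}&\text{if $n$ is odd.}
\end{cases}
\]
The next lemma is contained in \cite[Lemma~2, Proposition~4 and their proofs]{STZ26}. We recall the argument.

\begin{lemma}\label{lem:matrix}
Over $k(x_1,\dots,x_n)$, the following hold.
\begin{enumerate}
\item A permutation of the variables multiplies $\delta(x)$ by its sign, and $\det(1-C(x))=\delta(x)^2$.
\item The function $\delta(x)$ is nonzero, and the linear operator
\[
X\longmapsto XC(x)-C(x)X+2X
\]
on $n\times n$ matrices is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Permuting the variables replaces $S$ by $PSP^t$, where $P$ is a permutation matrix. Since $P\mathbf e=\mathbf e$, this multiplies $\delta$ by $\det P$.

Comparing entries gives $1-C=\mathbf e\mathbf e^t-S$. Hence
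\[
\det(1-C)=\det(-S)+\mathbf e^t\adj(-S)\mathbf e.
\]
For even $n$, the matrix $\adj(-S)$ is alternating, and only $\det S=\delta^2$ remains. For odd $n$, we have $\det(-S)=0$, and the second term equals $\mathbf e^t\adj(S)\mathbf e$. This is the determinant of the bordered matrix, namely $\delta^2$.

(2) Substitute $x_i=s^i$, where $s$ is a variable. The entries of $C$ become regular at $s=0$, with value $-2$ below the diagonal and $0$ elsewhere. At $s=0$, the matrix $C$ is therefore nilpotent. So $\det(1-C)$ takes the value $1$, and the displayed operator becomes the sum of $2$ and a nilpotent operator.
\end{proof}

Now let $v_1,\dots,v_n$ be pairwise orthogonal vectors in a quadratic space of any dimension. Assume that the scalars $x_i=\langle v_i,v_i\rangle$ are nonzero and distinct. Define
\begin{equation}\label{eq:N}
N(w)\coloneqq\sum_{i\ne j}\frac{2\langle w,v_j\rangle}{x_i-x_j}\,v_i,
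\end{equation}
where the sum is over ordered pairs $(i,j)$.

\begin{lemma}\label{lem:N}
The operator $N$ is skew-adjoint and independent of the numbering of the $v_i$. It satisfies $\det(1-N)=\delta(x_1,\dots,x_n)^2$.
\end{lemma}

\begin{proof}
Independence of the numbering is clear. The expression
\[
\langle Nw,w'\rangle=\sum_{i\neq j}\frac{2\langle w,v_j\rangle\langle w',v_i\rangle}{x_i-x_j}
\]
changes sign when $w$ and $w'$ are exchanged. The $v_i$ form a basis of a nondegenerate subspace, on which $N$ has matrix $C(x)$, and $N$ vanishes on its orthogonal complement. The last assertion follows from Lemma~\ref{lem:matrix}(1).
\end{proof}

\subsection{Recovering the frame}

Let $(V,q)$ have dimension $n$, and fix $v\in V$ with $q(v)\ne0$. Over an algebraic closure $\bar k$, the group $\SO(q)$ acts transitively on $\widetilde\cF(q)$ with finite stabilizers. Thus $\widetilde\cF(q)$, $\cF(q)$ and $\cF^d(q)$ are smooth and geometrically integral of dimension $\binom n2$.

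For a frame $(\ell_1,\dots,\ell_n)$, write $v=v_1+\dots+v_n$ with $v_i\in\ell_i$, and set $x_i=q(v_i)$. Let $\cF^\circ\subset\cF(q)$ be the open subset on which the $x_i$ are nonzero and distinct, $\delta(x)\ne0$, and the operator of Lemma~\ref{lem:matrix}(2) is invertible. By Lemma~\ref{lem:N}, formula \eqref{eq:N} defines a $k$-morphism
\[
\mu\colon\cF^\circ\longrightarrow\so(q).
\]

\begin{proposition}\label{prop:mu}
The open set $\cF^\circ$ is nonempty, and $\mu$ is birational.
\end{proposition}

\begin{proof}
The conditions imposed on $(x_1,\dots,x_n)$ are invariant under scaling. By Lemma~\ref{lem:matrix}(2), they hold for some $x\in\bar k^n$ with $\sum_ix_i=q(v)$. By Witt's theorem, there is an isometry from the diagonal form $\langle x_1,\dots,x_n\rangle$ to $q_{\bar k}$ which sends $\mathbf e$ to $v$. The images of the coordinate axes give a point of $\cF^\circ(\bar k)$.

Take a geometric point of $\cF^\circ$, with image $N$. Let $D$ be the self-adjoint operator defined by $Dv_i=x_iv_i$, and define $R\in\End(V)$ by $R(w)=\langle w,v\rangle v$. For every $j$ we have
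\[
(DN-ND+2D)v_j=\sum_{i\ne j}2x_jv_i+2x_jv_j=2x_jv=2R(v_j).
\]
Therefore $D$ is a solution of the linear equation
\begin{equation}\label{eq:sylvester}
XN-NX+2X=2R.
\end{equation}
By the definition of $\cF^\circ$, it is the only solution. The operator $R$ does not depend on the frame, so $N$ determines $D$. Since the $x_i$ are distinct, the unordered frame is the set of eigenlines of $D$. Thus $\mu$ is injective on geometric points. As $\dim\cF^\circ=\dim\so(q)$, it is dominant.

By Cramer's rule, the solution of \eqref{eq:sylvester} is a rational function of $N\in\so(q)$, defined over $k$. It is self-adjoint with distinct eigenvalues on the image of $\mu$, and hence generically. Taking its eigenlines gives a rational map $\so(q)\dashrightarrow\cF(q)$ which is left inverse to the dominant morphism $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spin}}

By Lemma~\ref{lem:matrix}, the function $\delta(x)$ on $\widetilde\cF(q)$ is nonzero and transforms by the sign character. It therefore generates $k(\cF^+(q))$ over $k(\cF(q))$. Identify $k(\cF(q))$ with $k(\so(q))$ by Proposition~\ref{prop:mu}, and let $N$ denote the generic element of $\so(q)$. Lemma~\ref{lem:N} gives
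\begin{equation}\label{eq:field}
k(\cF^d(q))=k(\so(q))\left(\sqrt{d\det(1-N)}\right).
\end{equation}

The Cayley transform $N\mapsto g=(1+N)(1-N)^{-1}$ is a birational map $\so(q)\dashrightarrow\SO(q)$. The even Clifford group is an extension of $\SO(q)$ by $\mathbb G_m$, and its norm restricts to the squaring map on $\mathbb G_m$. Hence $k(\Spin^d(q))$ is obtained from $k(\SO(q))$ by adjoining a square root of $d$ times the spinor norm of $g$. By Zassenhaus' formula \cite{Zas62}, the spinor norm of a rotation $g$ without eigenvalue $-1$ is the square class of $\det\frac{1+g}2$. Here $\frac{1+g}2=(1-N)^{-1}$, so $k(\Spin^d(q))$ is the field \eqref{eq:field}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
A self-adjoint operator with distinct eigenvalues is the same as an unordered frame together with distinct scalars attached to its lines. So $\cS^d(q)$ is a dense open subset of a vector bundle of rank $n$ over $\cF^d(q)$. The first assertion follows from Theorem~\ref{thm:spin}.

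Let $k$ be infinite. The connected reductive groups $\SO(q)$ and $\Spin(q)$ are unirational, so their $k$-points are Zariski dense. They act on $\cF^d(q)$ and $\Spin^d(q)$ respectively, transitively on geometric points. Thus each of these two varieties has a dense set of $k$-points as soon as it has one. By Theorem~\ref{thm:spin},
\[
\cS^d(q)(k)\ne\emptyset\iff\cF^d(q)(k)\ne\emptyset\iff\Spin^d(q)(k)\ne\emptyset.
\]
The last condition means that $d\in\Sn(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
Recall that, over any field $k$, the group $\Sn(q)$ is generated by the squares and by the norms from the finite extensions of $k$ over which $q$ is isotropic. Indeed, an isotropic form represents every scalar, so such norms lie in $\Sn(q)$ by Knebusch's norm principle \cite[Chapter~VII, \S5]{Lam05}. Conversely, if $q$ is anisotropic and $u,w$ are linearly independent, then $q(u)q(w)$ is a norm from the quadratic extension which makes their span isotropic.

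The sum of $n$ squares is a neighbor of the Pfister form $\sigma$ given by the sum of $2^s$ squares. The two forms are isotropic over the same fields, so they have the same spinor norms. The nonzero values of $\sigma$ form a group. By Corollary~\ref{cor:disc}, the nonzero discriminants of symmetric $n\times n$ matrices over an infinite field are therefore, up to squares, exactly the nonzero sums of $2^s$ squares.

Applying this over $\mathbb Q(a_{ij})$ proves the first claim. Applying it over $E=\mathbb R(z_1,\dots,z_{2^s})$ gives a symmetric matrix over $E$ whose discriminant is $\sum_iz_i^2$ times a nonzero square. If $\Delta_n$ were a sum of $2^s-1$ squares in $\mathbb R(a_{ij})$, the substitution principle would show that $\sum_iz_i^2$ is a sum of $2^s-1$ squares in $E$. This contradicts Cassels' theorem. For these two results, see \cite[Chapter~IX, \S\S1--2]{Lam05}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
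The group $\Spin(q)$ is semisimple and simply connected. It satisfies weak approximation, and its torsors satisfy the Hasse principle \cite[Theorems~6.6 and~7.8]{PR94}. The conjunction of the Hasse principle and weak approximation is a stable birational invariant of smooth geometrically integral varieties, so Corollary~\ref{cor:disc} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The case \texorpdfstring{$n\le5$}{n at most 5}}

Let $K=k[\sqrt t]$ be a quadratic \'etale algebra, and let $(W,h)$ be a hermitian space of rank $n$ over $K$. Write $h=\langle\ ,\ \rangle+\sqrt t\,\omega$. Here $\langle\ ,\ \rangle$ is a symmetric form and $\omega$ is a symplectic form on the $2n$-dimensional $k$-space $W$. Let $\Lambda$ be the variety of $\omega$-Lagrangian subspaces $V\subset W$ on which $\langle\ ,\ \rangle$ is nondegenerate. It is a nonempty open subset of the Lagrangian Grassmannian, and so it is rational. The restriction of $h$ to any such $V$ defines a quadratic form $q_V$ of dimension $n$.

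Let $Z$ be the variety of triples consisting of $V\in\Lambda$, a point $(\ell_i)$ of $\cF^+(q_V)$, and a vector $v\in V$. The maximal tori of $\U(h)$ correspond to the unordered orthogonal decompositions of $W$ into $K$-submodules $W_1,\dots,W_n$ of rank one. We obtain a morphism
\[
Z\longrightarrow\cT^+(\U(h))\times W,\qquad (V,(\ell_i),v)\longmapsto((K\ell_i),v).
\]
It is birational. Indeed, given $(W_i)$ and a general $v\in W$, the line $\ell_i$ must be spanned by the component of $v$ in $W_i$, and $V$ must be $\bigoplus_i\ell_i$. These formulas define the inverse.

By Theorem~\ref{thm:spin}, the generic fiber of $Z\to\Lambda$ is birational to $\Spin(q_V)\times\A^n$. For $n=2,3,4,5$, the group $\Spin(q_V)$ is, respectively, a torus of dimension one, the norm one group of a quaternion algebra, a Weil restriction of such a group, or the symplectic group of an algebra with involution; see \cite[\S15]{KMRT98}. The first two are quadrics with a rational point, Weil restriction preserves rationality, and the last group is rational by the Cayley transform. Hence $Z$ is rational, which proves Theorem~\ref{thm:main}(1).

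\subsection{The groups}\label{sec:groups}

Let $n\ge6$, choose $r\ge2$ with $6\cdot2^{r-2}\ge n$, and let
\[
F\coloneqq k(a_1,a_2,b_1,b_2,t_1,\dots,t_r)
\]
be a rational function field. We use the convention $\pf{t}=\langle1,-t\rangle$ for Pfister forms. Put $a_3\coloneqq a_1a_2$ and
\[
\varphi\coloneqq b_1\pf{a_1}\perp b_2\pf{a_2}\perp\pf{a_3},\qquad
Q\coloneqq\pf{t_1,\dots,t_r}\otimes\varphi.
\]
The form $\varphi$ has dimension $6$ and trivial signed discriminant, so $Q\in I^{r+2}(F)$. Its diagonal entries are, up to sign, pairwise distinct squarefree monomials in the variables. Hence $Q$ is anisotropic.

Choose a quadratic space $(V,q)$ of dimension $n$ with
\[
\varphi\subset q\subset\pf{t_3,\dots,t_r}\otimes\varphi,
\]
where the Pfister factor is $\langle1\rangle$ if $r=2$. Let $H$ be the quaternion algebra $(t_1,t_2)$, and let $K=F(\sqrt{t_1})\subset H$. The form $q$ extends to a hermitian form $h$ on $V\otimes K$ and to a hermitian form on $V\otimes H$. The underlying quadratic forms over $F$ are $\pf{t_1}\otimes q$ and $\pf{t_1,t_2}\otimes q$, both subforms of $Q$. Let $L\subset V\otimes H$ be an anisotropic line orthogonal to $V\otimes K$. We consider the following four groups $G$, each acting on a quadratic $F$-space $W$:
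\[
\begin{array}{c|cccc}
\text{type}&\mathsf A_{n-1}&\mathsf B_n&\mathsf C_n&\mathsf D_n\\\hline
W&V\otimes K&(V\otimes K)\perp L&V\otimes H&V\otimes K\\
G&\U(h)&\SO(W)&\U(V\otimes H)&\SO(W)
\end{array}
\]
In each case $V\subset W$, and we regard $W$ as a subspace of the space of $Q$.

The Weyl group of $G$ induces all permutations of the $n$ pairs of weights. So $\cT^+(G)$ is a homogeneous space of $G$, and in particular it is smooth and geometrically integral. A frame $(\ell_i)$ of $V$ gives the maximal torus $\prod_i\U(\ell_i\otimes K)$ of $\U(h)\subset G$, with a numbering of its pairs of weights. This defines a morphism
\[
\iota\colon\cF^+(q)\longrightarrow\cT^+(G).
\]
A diagonalization of $q$ therefore gives an $F$-point of $\cT^+(G)$. Since $G$ is unirational, so is $\cT^+(G)$.

It remains to show that $\cT^+(G)$ is not retract rational. Retract rationality is preserved by extension of the ground field, so \emph{we assume from now on that $-1$ is a square in $k$.}

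\subsection{A cohomology class on the quadric}

For a field extension $E/F$, write $H^i(E)=H^i(E,\mathbb Z/2)$, and write $(c_1,\dots,c_i)$ for a symbol. We use the standard rules for corestrictions and residues in the cycle module $H^*$; see \cite[\S\S1--2]{Ros96}. All discrete valuations are trivial on $F$. If a class $\xi$ is unramified at a valuation with uniformizer $\varpi$, its \emph{value} there is the residue of $(\varpi)\cup\xi$.

By \cite{OVV07}, there are homomorphisms $e_i\colon I^i(E)\to H^i(E)$ sending each Pfister form to the corresponding symbol. Since $-1$ is a square, in the Witt ring of $F$ we have $\varphi=\pf{a_1,b_1}+\pf{a_2,b_2}+\pf{a_1,a_2}$. Thus
\begin{equation}\label{eq:eps}
\varepsilon\coloneqq e_{r+2}(Q)=(t_1,\dots,t_r)\cup\bigl((a_1,b_1)+(a_2,b_2)+(a_1,a_2)\bigr).
\end{equation}

Suppose that $Q_E$ is isotropic. An isotropic multiple of an $r$-fold Pfister form has Witt index at least $2^r$, unless the Pfister form is hyperbolic \cite{WS77}. In either case, $Q_E$ is Witt equivalent to a form of dimension $2^{r+2}$ in $I^{r+2}(E)$. By the Arason--Pfister theorem \cite[Chapter~X, \S5]{Lam05}, this form is $c\tau$, where $c\in E^\times$ and $\tau$ is a possibly hyperbolic $(r+2)$-fold Pfister form. Define
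\[
\nu(E)\coloneqq(c)\cup\varepsilon_E\in H^{r+3}(E).
\]
We have $\varepsilon_E=e_{r+2}(\tau)$, and $c$ is unique up to a similarity factor of $\tau$. Hence $\nu(E)$ is well defined and compatible with field extensions.

For $j=1,2,3$, let $F_j=F(\sqrt{a_j})$. Over these fields, $\varphi$ is Witt equivalent to $\pf{a_2,b_2}$, $\pf{a_1,b_1}$ and $b_1\pf{a_1,b_1b_2}$, respectively. Therefore
\begin{equation}\label{eq:nuvalues}
\nu(F_1)=0,\qquad\nu(F_2)=0,\qquad\nu(F_3)=\bigl((b_1)\cup\varepsilon\bigr)_{F_3}.
\end{equation}

\begin{lemma}\label{lem:nu}
Suppose that $Q_E$ is isotropic, and let $w$ be a discrete valuation of $E$ with residue field $\kappa$. Then $Q_\kappa$ is isotropic, and $\nu(E)$ is unramified at $w$ with value $\nu(\kappa)$.
\end{lemma}

\begin{proof}
The first assertion holds because the quadric of $Q$ is proper. For the second, we may assume that $E$ is complete. Write $Q_\kappa=\bar c\bar\tau$ in the Witt ring, and lift $\bar c$ and the slots of $\bar\tau$ to units of $E$. By Hensel's lemma, the lifts satisfy $Q_E=c\tau$ in the Witt ring. So $\nu(E)=(c)\cup\varepsilon_E$ is unramified, with value $(\bar c)\cup\varepsilon_\kappa$.
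\end{proof}

\begin{lemma}\label{lem:even}
Let $E/F$ be any field extension, and let $E_1,\dots,E_l$ be finite extensions of $E$ over which $Q$ is isotropic. If $m_1,\dots,m_l$ are integers such that $\sum_jm_j[E_j:E]$ is even, then
\[
\sum_jm_j\cores_{E_j/E}\nu(E_j)=0.
\]
\end{lemma}

\begin{proof}
Let $X$ be the projective quadric of $Q_E$. Define a homomorphism $\lambda$ from the group of zero-cycles on $X$ to $H^{r+3}(E)$ by
\[
\lambda(x)=\cores_{E(x)/E}\nu(E(x))
\]
for each closed point $x$. The pushforward of a point of $X(E_j)$ is a zero-cycle of degree $[E_j:E]$, and $\lambda$ sends it to $\cores_{E_j/E}\nu(E_j)$. So it suffices to show that $\lambda$ vanishes on the zero-cycles of even degree.

Let $\Gamma$ be the normalization of an integral closed curve in $X$, and let $f\in E(\Gamma)^\times$. By Lemma~\ref{lem:nu}, the residue of $(f)\cup\nu(E(\Gamma))$ at a closed point $y$ is $\operatorname{ord}_y(f)\,\nu(E(y))$. The reciprocity law for the proper curve $\Gamma$ shows that $\lambda$ vanishes on the pushforward of the divisor of $f$. Thus $\lambda$ factors through $CH_0(X)$.

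For a smooth projective quadric of positive dimension, the degree map $CH_0(X)\to\mathbb Z$ is injective \cite{Swa89}. The quadric of $Q$ over $F$ has a closed point with residue field $F_1$. Its base change to $E$ is a zero-cycle of degree $2$, on which $\lambda$ vanishes by \eqref{eq:nuvalues}. Every zero-cycle of even degree is rationally equivalent to a multiple of this one.
\end{proof}

\subsection{An invariant of skew operators}

Let $E/F$ be a field extension, and let $N\in\so(Q_E)$ satisfy $\det(1-N)\ne0$. Factor its characteristic polynomial as
\[
\det(z-N)=z^{m_0}\prod_{f\ne z}f(z)^{m_f},
\]
where $f$ runs over the monic irreducible factors other than $z$. Let $z_f$ be the class of $z$ in $E_f\coloneqq E[z]/(f)$. An eigenvector of a skew-adjoint operator with nonzero eigenvalue is isotropic, so $Q$ is isotropic over each $E_f$. We may therefore define
\[
\rho(N)\coloneqq\sum_{f\ne z}m_f\cores_{E_f/E}\bigl((1-z_f)\cup\nu(E_f)\bigr)\in H^{r+4}(E).
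\]
By the base change formula for corestriction, $\rho$ is compatible with field extensions.

\begin{lemma}\label{lem:rho}
Let $w$ be a discrete valuation of $E$, with residue field $\kappa$.
\begin{enumerate}
\item If $w(\det(1-N))$ is even, then $\rho(N)$ is unramified at $w$.
\item Suppose that $N$ has entries in the valuation ring and that $\det(1-N)$ is a unit. Then the value of $\rho(N)$ at $w$ is $\rho(\bar N)$, where $\bar N\in\so(Q_\kappa)$ is the reduction of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $E$ is complete. Let $w_f$ be the normalized valuation of $E_f$, with residue field $\kappa_f$ and ramification index $e_f$ over $w$.

(1) Residues commute with corestriction. By Lemma~\ref{lem:nu}, the residue of $\rho(N)$ is
\[
\sum_fm_f\,w_f(1-z_f)\cores_{\kappa_f/\kappa}\nu(\kappa_f).
\]
The integer $\sum_fm_f\,w_f(1-z_f)[\kappa_f:\kappa]$ equals $w(\det(1-N))$, and so is even. The residue vanishes by Lemma~\ref{lem:even}.

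(2) Each $z_f$ is integral, and each $1-z_f$ is a unit. Let $\varpi$ be a uniformizer of $E$. By the projection formula and Lemma~\ref{lem:nu}, the residue of $(\varpi)\cup\rho(N)$ is
\[
\sum_fm_fe_f\cores_{\kappa_f/\kappa}\bigl((1-\bar z_f)\cup\nu(\kappa_f)\bigr).
\]
The terms with $\bar z_f=0$ vanish. For any other term, $\bar z_f$ is a nonzero eigenvalue of $\bar N$, so $Q$ is isotropic over $\kappa'_f\coloneqq\kappa(\bar z_f)$. That term is then equal to
\[
m_fe_f[\kappa_f:\kappa'_f]\cores_{\kappa'_f/\kappa}\bigl((1-\bar z_f)\cup\nu(\kappa'_f)\bigr).
\]
Since $E$ is complete, the reduction of $f$ is a power of the minimal polynomial of $\bar z_f$. The exponent is $e_f[\kappa_f:\kappa'_f]$, because $\deg f=e_f[\kappa_f:\kappa]$. The sum is therefore $\rho(\bar N)$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $Y$ be a smooth integral $F$-variety, and let $N\colon Y\to\so(Q)$ be a morphism such that $\det(1-N)$ is the square of an invertible function on $Y$. If $Y$ is retract rational, then $\rho(N(y))\in H^{r+4}(F)$ is independent of $y\in Y(F)$.
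\end{proposition}

\begin{proof}
Let $\eta$ be the generic point of $Y$. By Lemma~\ref{lem:rho}(1), the class $\rho(N(\eta))$ is unramified at every discrete valuation of $F(Y)/F$. On a retract rational variety, every unramified class comes from the ground field \cite[Proposition~2.15]{Mer08}. So $\rho(N(\eta))$ is the image of a class $\rho_0\in H^{r+4}(F)$.

Let $y\in Y(F)$. A regular system of parameters at $y$ gives a chain of specializations from $\eta$ to $y$, each along a discrete valuation ring. Applying Lemma~\ref{lem:rho}(2) at each step gives $\rho(N(y))=\rho_0$.
\end{proof}

We regard $\so(q)$ as a subspace of $\so(Q)$, extending operators by zero on the orthogonal complement of $V$. Set
\[
\xi\coloneqq(a_1,b_1,a_2,b_2,t_1,\dots,t_r)\in H^{r+4}(F).
\]
This class is nonzero, as one sees by taking successive residues along the variables.

\begin{lemma}\label{lem:values}
For each $\zeta\in\{0,\xi\}$, the set of $F$-points $N$ of $\so(q)$ with $\det(1-N)\in F^{\times2}$ and $\rho(N)=\zeta$ is Zariski dense in $\so(q)$.
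\end{lemma}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. Write $V$ as an orthogonal sum of planes $P_1,\dots,P_m$, together with a line if $n$ is odd, where $P_1,P_2,P_3$ are the three summands of $\varphi$. For $j>3$, choose $a_j\in F^\times$ such that $P_j$ is similar to $\pf{a_j}$, and put $F_j=F(\sqrt{a_j})$. All the $F_j$ are quadratic extensions of $F$, because $q$ is anisotropic. Let $I_j$ be a skew-adjoint operator on $P_j$ with $I_j^2=a_j$. The operators
\[
N_u=u_1I_1\oplus\dots\oplus u_mI_m,
\]
extended by zero on the remaining line when $n$ is odd, form the Lie algebra of a maximal torus of $\SO(q)$.

Choose elements $\lambda_j=s_j(1-u_j\sqrt{a_j})\in F_j^\times$, with $s_j,u_j\in F^\times$. Modulo squares,
\[
\det(1-N_u)=\prod_j(1-a_ju_j^2)\equiv\prod_j\operatorname{N}_{F_j/F}(\lambda_j).
\]
By Lemma~\ref{lem:even}, we have $\cores_{F_j/F}\nu(F_j)=0$. By the projection formula, the factors $s_j$ do not affect the terms of the following sum, and so
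\[
\rho(N_u)=\sum_j\cores_{F_j/F}\bigl((\lambda_j)\cup\nu(F_j)\bigr).
\]

First take $\lambda_j=\gamma_j^2$ for all $j$, with $\gamma_j\in F_j$ general. Then $\det(1-N_u)$ is a square and $\rho(N_u)=0$.

Next take $\lambda_j=\sqrt{a_j}\,\gamma_j^2$ for $j\le3$, and $\lambda_j=\gamma_j^2$ for $j>3$. The determinant lies in the square class of $-a_1a_2a_3$, which is trivial. By \eqref{eq:nuvalues} and the projection formula,
\[
\rho(N_u)=(a_1a_2,b_1)\cup\varepsilon.
\]
Since $-1$ is a square, symbols with a repeated entry vanish. Substituting \eqref{eq:eps}, we find that $\rho(N_u)=\xi$.

In both cases, $u_j$ is a nonconstant rational function of the two coordinates of $\gamma_j$. So the resulting points $u$ are dense in $\A^m_F$. Conjugation by $\SO(q)(F)$ preserves the characteristic polynomial, and hence preserves both $\det(1-N)$ and $\rho(N)$. Finally, $\SO(q)(F)$ is dense in $\SO(q)$, and the conjugates of the Lie algebra of a maximal torus are dense in $\so(q)$.
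\end{proof}

\subsection{The case \texorpdfstring{$n\ge6$}{n at least 6}}

Let $G$ and $W$ be as in \S\ref{sec:groups}, and fix an anisotropic vector $v\in V$. A point of $\widetilde\cT(G)$ determines pairwise orthogonal nondegenerate subspaces $W_1,\dots,W_n$ of $W$, where $W_i$ is the sum of the weight spaces for the $i$-th pair of weights. Let $v_i$ be the orthogonal projection of $v$ to $W_i$, and let $x_i=Q(v_i)$. Let $Y\subset\cT^+(G)$ be the open subset on which the $x_i$ are nonzero and distinct and $\delta(x)\ne0$.

By Lemma~\ref{lem:N}, formula \eqref{eq:N} defines a morphism
\[
N_G\colon Y\longrightarrow\so(Q),\qquad\text{with}\qquad\det(1-N_G)=\delta(x)^2.
\]
The function $\delta(x)$ is $A_n$-invariant by Lemma~\ref{lem:matrix}(1), so it is an invertible function on $Y$.

Consider the torus attached to a frame $(\ell_i)$ of $V$. Its subspace $W_i$ is $\ell_i\otimes H$ in type $\mathsf C_n$, and $\ell_i\otimes K$ in the other types. So $v_i$ is the component of $v$ in $\ell_i$. Therefore, if $p$ is a point of $\cF^+(q)$ whose image $\bar p\in\cF(q)$ lies in $\cF^\circ$, then
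\begin{equation}\label{eq:compat}
\iota(p)\in Y\qquad\text{and}\qquad N_G(\iota(p))=\mu(\bar p).
\end{equation}
In particular, $Y$ is nonempty.

By Proposition~\ref{prop:mu}, the morphism $\mu$ is an isomorphism over a dense open subset $\Omega\subset\so(q)$. By Lemma~\ref{lem:values}, there are $N_0,N_1\in\Omega(F)$ such that $\det(1-N_0)$ and $\det(1-N_1)$ are nonzero squares, and
\[
\rho(N_0)=0,\qquad\rho(N_1)=\xi\ne0.
\]
Over $\cF^\circ$, the double cover $\cF^+(q)\to\cF(q)$ is given by adjoining the square root $\delta(x)$ of the unit $\det(1-\mu)$. Hence the points $\mu^{-1}(N_0)$ and $\mu^{-1}(N_1)$ lift to $F$-points $p_0$ and $p_1$ of $\cF^+(q)$.

By \eqref{eq:compat}, the points $\iota(p_0)$ and $\iota(p_1)$ lie in $Y(F)$, and $\rho\circ N_G$ takes the values $0$ and $\xi$ at them. By Proposition~\ref{prop:obstruction}, the variety $Y$ is not retract rational. Since $Y$ is dense and open in $\cT^+(G)$, this proves Theorem~\ref{thm:main}(2). \qed

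\begin{remark}
The variable $t_2$ is needed only in types $\mathsf B_n$ and $\mathsf C_n$. For $n=6$, the proof with $Q=\pf{t}\otimes\varphi$ gives the following explicit example. Let $F=\mathbb C(a_1,a_2,b_1,b_2,t)$, and let $h$ be the hermitian form
\[
\langle b_1,\ a_1b_1,\ b_2,\ a_2b_2,\ 1,\ a_1a_2\rangle
\]
over $F(\sqrt t)$. Then $\cT^+(\U(h))$ is not retract rational over $F$. Over $F(\sqrt t)$ it becomes birational to $(\PP^5)^6/A_6$, which is rational by \cite{STZ26}.
\end{remark}

\end{document}
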